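\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\FJ}{\mathcal{FJ}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
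\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title[Twisted Fourier--Jacobi periods]{Twisted Fourier--Jacobi periods and central $L$-values: The case of non-generic $A$-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Fourier--Jacobi period over $U(V)$ of a cusp form on $U(V_K)$, where $K$ is a quadratic extension of the base field. The $A$-parameter is allowed to be non-generic, as long as its non-generic blocks are built from Hecke characters. We show that a non-zero period forces these blocks to pair off, and forces the central Asai $L$-values attached to the pairs to be non-zero. Under a bound towards temperedness at two places, we obtain one direction of a non-tempered form of the twisted Gan--Gross--Prasad conjecture for such parameters, in every rank. For $\dim V\le 4$ the result holds for all cuspidal representations.
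\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\textbf{Introduction}}
\subsection{General introduction}
The conjectures of Gan, Gross and Prasad (GGP) tie periods of automorphic forms on classical groups to central $L$-values \cite{GGP12}. We are concerned with the Fourier--Jacobi periods of unitary groups, which we recall in the generality of \cite{GGP23}.

Let $E/F$ be a quadratic extension of number fields with quadratic character $\eta$, and let $\mu$ be a Hecke character of $E$ extending $\eta$. Let $V$ be a skew-hermitian space over $E$ of dimension $n$. Denote by $\nu$ the Weil representation of $U(V)$ attached to an additive character $\psi$ and to $\mu^{-1}$, and by $\theta(h;\phi)$ the theta series of $\phi\in\nu$. Let $K$ be a quadratic \'etale $F$-algebra, and put $L=E\otimes_FK$ and $V_K=V\otimes_FK$. The \emph{Fourier--Jacobi period} of a cuspidal representation $\pi$ of $U(V_K)$ is
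\[
\FJ(\varphi,\phi)=\int_{U(V)(F)\bs U(V)(\A)}\varphi(h)\,\theta(h;\phi)\,dh,\qquad \varphi\in\pi,\ \phi\in\nu .
\]

\begin{itemize}
\item \textbf{Split case.} Here $K=F\times F$ and $\pi=\pi_1\boxtimes\pi_2$. For generic $A$-parameters, Haan \cite{Ha} showed that $\FJ\ne0$ implies $L(\frac12,BC(\pi_1)\times BC(\pi_2)\otimes\mu^{-1})\neq0$, and likewise for $U(n+2r)\times U(n)$. Boisseau, Lu and Xue \cite{BLX} have since proved both directions and the refined formula.
\item \textbf{Twisted case.} Here $K$ is a field. Only the pair of corank $0$ has such forms. For $K\ne E$, the Rankin--Selberg $L$-function is replaced by the Asai $L$-function $L(s,BC(\pi),\As\otimes\mu^{-1})$ of $L/E$ \cite[Conjecture 11.1]{GGP23}. Lu, Wang and Zhang \cite{LWZ} proved the conjecture when $BC(\pi)$ is cuspidal, tempered, and supercuspidal above two split places, all archimedean and dyadic places split in $L$, and the ramification is restricted. For $K=E$ see \cite{Wa}, and for the local conjecture see \cite{CG,Le}.
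\end{itemize}

For non-generic $A$-parameters, it is predicted in \cite{GGP20} that a period can be non-zero only if the parameters are \emph{relevant} and a certain ratio of $L$-functions does not vanish. See \cite{Bo,HK} for progress in untwisted situations. The global results quoted above for a field $K$ all concern generic parameters. Our goal is to extend the implication of \cite{Ha} to non-generic parameters in the twisted case. \emph{From now on $K$ is a field different from $E$.}

Let $\sigma$ generate $\mathrm{Gal}(L/E)$. The $A$-parameter of $\pi$ is a formal sum $\Psi=\boxplus_i\,\tau_i[d_i]$ of distinct \emph{blocks}. Here $\tau_i$ is a unitary cuspidal representation of a general linear group over $L$, and $[d]$ is the $d$-dimensional irreducible representation of $SL_2$. Put
\[
\tau^\dagger=(\tau^\sigma)^\vee\otimes(\mu\circ N_{L/E}).
\]
In analogy with \cite{GGP20}, we call $\Psi$ \emph{relevant} if
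\begin{equation}\label{rel}
\Psi=\boxplus_{d\ge1}\bigl(\Phi_d[d]\boxplus\Phi_d^\dagger[d-1]\bigr)
\end{equation}
for isobaric sums $\Phi_d$ of unitary cuspidal representations, possibly empty. The $\Phi_d$ are then unique. The ratio to be considered is
\[
\mathcal L(s,\Psi)=\frac{L(s+\frac12,\Psi,\As\otimes\mu^{-1})}{L(s+1,\Psi,\mathrm{Ad})},
\]
where the $L$-functions are complete. We need the following condition on an isobaric representation $\Pi$ over $L$.
\begin{itemize}
\item[(R)] There are two finite places of $F$, completely split in $L$, above which all exponents of the supercuspidal support of $\Pi$ lie in $(-\frac14,\frac14)$.
\end{itemize}
It holds if $\Pi$ is tempered, and more generally if $\Pi$ is unramified and tempered, or supercuspidal, above two such places.

\begin{main}
Let $\pi$ be an irreducible cuspidal automorphic representation of $U(V_K)$ with $A$-parameter $\Psi=\boxplus_i\,\tau_i[d_i]$, where $\tau_i$ is a character whenever $d_i\ge2$. Suppose that $\FJ$ is non-zero on $\pi$. Then:
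\begin{enumerate}
\item $\Psi$ is relevant;
\item $L(\frac12,\Phi_d,\As\otimes\mu^{-1})\ne0$ for every $d\ge2$;
\item if $\Phi_1$ satisfies {\rm(R)}, then $L(\frac12,\Phi_1,\As\otimes\mu^{-1})\ne0$ as well, and $\mathcal L(s,\Psi)$ does not vanish at $s=0$.
\end{enumerate}
\end{main}

\begin{cor}\label{small}
Let $n\le4$. For every irreducible cuspidal representation of $U(V_K)$ on which $\FJ$ is non-zero, $\Psi$ is relevant and $\mathcal L(s,\Psi)$ does not vanish at $s=0$. The same holds for $n=5$ if $\Psi$ is not a cuspidal representation of $\GL_5$.
\end{cor}

\begin{rem}
Nothing is assumed about ramification or archimedean places, and $\Psi$ may be endoscopic. Like \cite{Ha}, we use the endoscopic classification \cite{Mok,KMSW}, in the form (A1), (A2) of Section \ref{s:not}. Note that a single pair of blocks $\chi[d]\boxplus\chi^\dagger[d-1]$ already imposes a condition, namely $L(\frac12,\chi|_{\A_E^\times}\mu^{-1})\ne0$.
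\end{rem}

\begin{rem}
The main step is Theorem \ref{red}, which removes a pair of blocks while keeping the period non-zero. It uses two seesaws, joined by the fact that an automorphic form with parameter $\alpha[n]\boxplus b[n']$ is a theta lift of a character in two ways. This exchange of blocks is modelled on the local argument of Chen and Gan \cite{CG}. Globally the forms in question are often residual, and we need a doubling argument for square-integrable forms. Theta integrals are regularized by Hecke operators, in the manner of \cite{KR,Ich}.

The induction ends at a generic parameter, which need not meet the hypotheses of \cite{LWZ}. We therefore prove the generic statement that we need (Theorem \ref{gen}). The relative trace formulas used there, and the idea of normal representatives, are due to Lu, Wang and Zhang \cite{LWZ}, following \cite{Liu,Wa}.
\end{rem}

Section \ref{s:not} fixes notation. Sections \ref{s:theta} and \ref{s:flip} treat theta lifts of characters, and Section \ref{s:red} contains the reduction step. Sections \ref{s:orb}--\ref{s:gen} deal with generic parameters and are independent of Sections \ref{s:theta}--\ref{s:red}. The pieces are assembled in Section \ref{s:main}.

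\subsection{Some related problems} We do not prove the following statements.
\begin{enumerate}
\item The Main Theorem should hold for all $A$-parameters. The first case left open is $\tau[2]\boxplus\tau^\dagger$ with $\tau$ on $\GL_2$.
\item Condition (R) should be superfluous. It follows from the Ramanujan conjecture.
\item There should be a converse for non-generic parameters, under suitable local conditions.
\end{enumerate}

\section{\textbf{General notation}}\label{s:not}
Write $\mathrm{Gal}(L/F)=\{1,c,\sigma,c\sigma\}$, where $c$ fixes $K$. Let $E=F(\delta)$ and $L^{c\sigma}=F(j)$ with $\delta^2,j^2\in F$. For a Hecke character $a$ of $E$ put $a_L=a\circ N_{L/E}$. For a Hecke character $\chi$ of $L$, write $\chi|_E$ for its restriction to $\A_E^\times$. When a place $v$ of $F$ splits in $E$, we choose a place $w$ above it and identify $U(X)(F_v)$ with $\GL(X_w)$.

Put $[G]=G(F)\bs G(\A)$. Heights on adelic points and on $[G]$ are denoted by $\|\cdot\|$; we use their standard properties \cite[Appendix A]{BP3}. Schwartz spaces are denoted by $\cS$, and the Bernstein center of a $p$-adic group $G$ by $\fz(G)$. In estimates, $M$ is arbitrarily large and $C$ is independent of $M$.

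We use two facts from \cite{Mok,KMSW}.
\begin{itemize}
\item[(A1)] A discrete automorphic representation of a unitary group in $n$ variables has an $A$-parameter, which gives its Satake parameters at almost all places. The blocks are distinct and conjugate self-dual of sign $(-1)^{n-1}$.
\item[(A2)] If the parameter is generic, the representation is cuspidal, and its component at any split place is that of the parameter.
\end{itemize}
By \cite{JS}, the blocks are determined by the Satake parameters, and the unramified components of a unitary cuspidal representation of $\GL_m$ have exponents in $(-\frac12,\frac12)$.

We also use approximation by constant terms in the following form (cf.\ \cite[I.2]{MW}). Let $U$ be a unipotent subgroup, and let $a$ be an archimedean element of a split torus acting on $\mathrm{Lie}\,U$ with eigenvalues $\ge e^T\geq 1$. If $\varphi$ has uniform moderate growth and $\varphi_U$ is its constant term, then
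\begin{equation}\label{ct}
\varphi(uag)-\varphi_U(uag)\ll e^{-MT}\|a\|^C
\end{equation}
for $g$ in a compact set and $u$ in a compact subset of the normalizer of $U$. Indeed, a function of mean zero on a compact nilmanifold is bounded by its derivatives of order $M$. The same applies to products of automorphic functions and theta series, with $U$ allowed to contain an isotropic subspace of the Heisenberg group.

\section{\textbf{Regularized theta integrals}}\label{s:theta}
In this section and the next, $E/F$ is an arbitrary quadratic extension of number fields. The results will also be applied to $L/K$.

Let $X,Y$ be spaces over $E$ of dimensions $p,q$, one hermitian and one skew-hermitian. Let $a,b$ be Hecke characters of $E$ extending $\eta^q,\eta^p$. They determine a Weil representation $\omega=\omega^{a,b}_{X,Y}$ of $U(X)\times U(Y)$ \cite{Ku,HKS}, with theta series $\theta(h,g;\phi)$. At a split place, $\omega_v$ is the natural unitary action on $\cS(\mathrm{Hom}(X_w,Y_w^*))$, twisted by $a_w(\det h)b_w(\det g)$. The split places determine the global splitting, so all the seesaw compatibilities below can be read off from this formula. The theta lift of $\varphi$ is the integral of $\theta\cdot\ol\varphi$. We recall three facts, in which $p\le q$.
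\begin{itemize}
\item[(T1)] At almost all places, the correspondence sends the Satake parameter $\Psi$ of $U(X)$ to $\Psi a^{-1}b\boxplus b[q-p]$. At split places this comes from a surjection of spherical Hecke algebras, and corresponding operators agree on the spherical vectors of $\omega_v$ \cite{MVW}.
\item[(T2)] The lift of an irreducible cuspidal representation is cuspidal if its lift to the preceding member of the Witt tower is zero. A non-zero cuspidal lift is irreducible and lifts back to the original representation \cite{Wu}.
\item[(T3)] If $\pi$ is cuspidal on $U(Y)$, $p<q$, and $L^S(s,\pi\otimes b^{-1})$ has a pole at $s=\frac{q-p+1}2$, then $\pi$ has a non-zero lift to some $U(X)$ with $\dim X=p$ \cite{Ich,Ya}.
\end{itemize}
Locally, $b[m]$ stands for the character $b_w\circ\det$ of $\GL_m$, and $\times$ for normalized induction.

\begin{lem}\label{loc}
Let $v$ be a finite split place with $a_w\ne1$.
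\begin{enumerate}
\item There is $z\in\fz(\GL(X_w))$, acting by $1$ on the trivial representation, such that all elements of $z\omega_v$ are supported on injective maps.
\item The $\GL(X_w)$-coinvariants of $\omega_v$ vanish if $p>q$. If $p\le q$, they form the irreducible representation $(b/a)[p]\times b[q-p]$.
\item Every $\GL(Y_w)$-map from $\omega_v$ to this representation is $\GL(X_w)$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Filter $\omega_v$ by rank. The piece of rank $k$ is induced from $\cS(\GL_k)$ and from characters $a_w|\det|^x$ of $\GL_{p-k}$ and $b_w|\det|^{x'}$ of $\GL_{q-k}$, with $x,x'$ real. For $k<p$, it is killed by the ideal of a closed subset of the Bernstein variety of $\GL_p$. Every point of this subset involves a character in $a_w|\cdot|^{\mathbb R}$. As $a_w$ is unitary and non-trivial, the subset misses the trivial representation. This gives (i). Hence the coinvariants are those of the piece of rank $p$, which gives (ii).

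The cuspidal support of $(b/a)[p]\times b[q-p]$ has exactly $q-p$ members in $b_w|\cdot|^{\mathbb R}$. So the pieces with $k<p$ have no map to it. By second adjointness and the geometric lemma \cite{BZ}, the piece of rank $p$ has only one map to it, up to scalars. This gives (iii).
\end{proof}

An element $h$ of a Siegel set of $U(X)$ is an element of a maximal split torus times an element of a fixed compact set. The torus element scales isotropic basis vectors $e_i$ by positive reals of adelic norm $e^{x_i}$, with $x_1\ge x_2\ge\dots\ge0$. Put $x_i=0$ beyond the Witt index, and define $y_i$ in the same way for $g\in U(Y)(\A)$. For $t>0$ put
\[
k=k(t)=\#\{i: x_i>t\}\le \tfrac p2,\qquad l=l(t)=\#\{i:y_i>t\}\le\tfrac q2 .
\]
Integrals in $t$ are over $(0,\infty)$. The Haar measure on the Siegel set of $U(X)$ has density $\exp(-\int k(p-k)\,dt)$.

\begin{lem}\label{est}
On Siegel sets, $\theta(h,g;\phi)\ll\exp\bigl(\frac12\int(qk+pl-2kl)\,dt\bigr)$. For $\theta(h,g;z\phi)$, with $z$ as in Lemma \ref{loc}, the bound may be multiplied by $\exp(-M\int(k-l)_+\,dt)$.
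\end{lem}

\begin{proof}
Use a Schr\"odinger model for a rational Lagrangian of $X\otimes Y$ that contains the positive weight spaces of the torus element. The theta series is then a sum of values of a Schwartz function over an expanded lattice, multiplied by the exponential of half the sum of the positive weights. The sum over the lattice is bounded, and the positive weights add up to $\int(k(q-l)+l(p-k))\,dt$.

Next, $\int(k-l)_+dt=\sum_i(x_i-y_i)_+$. Suppose that $T=x_i-y_i>0$. Let $X_i=\langle e_1,\dots,e_i\rangle$, and let $Y^\flat\subset Y$ be the sum of the weight spaces of weight $\ge-y_i$. It has codimension less than $i$. All weights on the isotropic space $Z=X_i\otimes Y^\flat$ are at least $T$. So the lattice points that do not annihilate $Z$ contribute an extra factor $e^{-MT}$.

The other terms form the constant term of $\theta$ along $Z$. Expand it in Fourier series along $X_i\otimes Y$. The characters that occur are rational maps $X_i\to(Y/Y^\flat)^*$, and each of them kills a line $\ell$. The corresponding coefficient is invariant under $\ell_w\otimes Y_w$, so at $v$ it is a distribution supported on non-injective maps. It therefore vanishes on $z\omega$.
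\end{proof}

Assume $a\ne1$, so that there are infinitely many places as in Lemma \ref{loc}. We define the regularized lift of the trivial representation by
\[
\Theta(g;\phi)=\int_{[U(X)]}\theta(h,g;z\phi)\,dh .
\]
By Lemma \ref{est}, the integrand is $\ll\|h\|^{-M}\|g\|^{M'}$, with $M'$ depending on $M$. The map $\phi\mapsto\Theta(\cdot;\phi)$ is $U(X)(\A)$-invariant, hence independent of $v$ and $z$. We denote its image by $\Theta^{a,b}_{X,Y}$. This space has an infinitesimal character, and its $K$-finite elements are automorphic forms. It is zero if $p>q$.

\begin{lem}\label{see}
Let $\varphi$ be a cusp form on a product of unitary groups $B\subset U(Y)$. Put $I(h;\phi)=\int_{[B]}\theta(h,g;\phi)\ol{\varphi(g)}\,dg$. If $I(\cdot;\phi)$ is integrable on $[U(X)]$, then
\[
\int_{[U(X)]}I(h;\phi)\,dh=\int_{[B]}\Theta(g;\phi)\ol{\varphi(g)}\,dg .
\]
\end{lem}

\begin{proof}
Since $z$ acts by $1$ on the trivial representation, replacing $\phi$ by $z\phi$ does not change the left side. The double integral then converges absolutely.
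\end{proof}

\begin{rem}\label{const}
Suppose that a continuous function on $[U(X)]$ is invariant under $U(X)(F_v)$ at one finite split place, and has the Hecke eigenvalues of the trivial representation at almost all split places. Then it is constant. Indeed, it factors through the determinant by strong approximation, and only the trivial character occurs in its Fourier expansion.
\end{rem}

\section{\textbf{Exchanging two blocks}}\label{s:flip}
In this section $\dim Y=N$ is odd. Thus $a$ extends $\eta$, and $l\le\frac{N-1}2$.

\begin{prop}\label{flip}
Let $\dim X=n>\frac N2$, and suppose that $\Theta^{a,b}_{X,Y}\ne0$. Then $n\le N$ and $L(\frac12,a)\ne0$. Moreover, every $K$-finite element of $\Theta^{a,b}_{X,Y}$ lies in the sum of the spaces $\Theta^{a^{-1},b/a}_{X',Y}$ with $\dim X'=N-n$.
\end{prop}

We already know that $n\le N$. Put $n'=N-n<n$ and $\alpha=b/a$. By (T1), all the spaces in the proposition have the Satake parameters of $\alpha[n]\boxplus b[n']$. We prepare three lemmas.

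\begin{lem}\label{eq}
Let $\dim X=N$. If $\int_{[U(Y)]}\theta(h,g;\phi)\,dg\neq0$ for some $h$ and some $\phi\in\omega^{a,a}_{X,Y}$, then $L(\frac12,a)\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{est}, the integrals over one or both groups converge absolutely. For the double integral, the exponent is the integral of $-k(\frac N2-k)-l(\frac N2-l)-kl$. By Lemma \ref{loc}(ii) and Remark \ref{const}, the given integral is constant in $h$. So the double integral is non-zero.

Suppose that $X$ is isotropic, and let $X_0$ precede it in its Witt tower. We take the constant term along the stabilizer of an isotropic line, using the mixed model $\cS(Y(\A))\otimes\omega_{X_0,Y}$. The result is
\[
\int_{[U(Y)]}\ \sum_{\xi\in Y,\ (\xi,\xi)=0}\theta_\xi(\omega(g)\phi)\,dg ,
\]
where $\theta_\xi(\phi)$ is the constant term of the theta series of $\phi(\xi)$ along $X_0\otimes\xi$. The sum of the absolute values is still $\ll\exp(\frac N2\int l\,dt)$. The term $\xi=0$ contributes zero, by Lemma \ref{loc}(ii) and $\dim X_0<N$. Hence $Y$ is isotropic. The remaining $\xi$ form one orbit, whose stabilizer has Levi factor $U(Y_0)$. On this stabilizer, $\theta_\xi$ is a theta series for $(X_0,Y_0)$. Unfolding shows that the hypothesis holds for $(X_0,Y_0)$.

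We may thus assume that $X$ is anisotropic. The trivial representation of $U(X)$ is then cuspidal. Its lift to $U(Y)$ is non-zero, and cuspidal by (T2). By the Rallis inner product formula \cite{Ya,GQT}, the complete doubling $L$-function $L(s,\mathbf 1_{U(X)}\otimes a^{-1})$ is non-zero at $s=\frac12$.

Compare it with $\prod_{|i|\le(N-1)/2}L(s+i,a^{-1})$. The local factors are multiplicative in the Langlands data, so they agree wherever $U(X)$ is quasi-split. As $N$ is odd, only real places remain. There the quotient is a tempered $L$-factor of a compact group divided by gamma factors, and it is holomorphic at $\frac12$ \cite{LR,Ya}. As $L(s,a^{-1})$ is entire, we get $L(\frac12,a^{-1})\ne0$. Its complex conjugate is $L(\frac12,a)$.
\end{proof}

\begin{lem}\label{L2}
The $K$-finite elements of $\Theta^{a,b}_{X,Y}$ are square-integrable.
\end{lem}

\begin{proof}
Consider a central exponent of the constant term along the stabilizer of an isotropic space of dimension $r\geq1$. Let $e$ be its real part. By Langlands' criterion \cite[I.4.11]{MW}, it suffices to show that $e<0$.

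At a place as in Lemma \ref{loc}, the exponent occurs in the Jacquet module of $\alpha[n]\times b[n']$ for $\GL_r\times\GL_{N-2r}\times\GL_r$. Its real part is $e$ on the first factor and $-e$ on the last. By the geometric lemma,
\[
e=-\tfrac12\bigl(r_1(n-r_1)+r_2(n'-r_2)\bigr)\quad\text{for some } r_1+r_2=r .
\]
So $e\le0$. If $e=0$, the first $\GL_r$ carries a whole block, and by symmetry so does the last. Then $N=2r$, which is impossible.
\end{proof}

Let $Y^\square=Y\oplus(-Y)$. Let $f_s$ be a $K$-finite standard section of the representation of $U(Y^\square)$ induced from the character $\alpha|\det|^s$ of the stabilizer of the diagonal $Y^\Delta$. Restrict its Eisenstein series to $U(Y)\times U(Y)$ and multiply by $\alpha(\det g_2)^{-1}$. We denote the result by $\mathcal E(g_1,g_2;s)$. The \emph{main orbit} consists of the Lagrangians meeting $Y\oplus0$ trivially.

\begin{lem}\label{eis}
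Suppose that $f_s$ is supported on the main orbit at one finite place. For fixed $g_2$, the map $s\mapsto\mathcal E(\cdot,g_2;s)$ is meromorphic with values in $L^2([U(Y)])$ on $\re s>\frac{N-1}4$.
\end{lem}

\begin{proof}
Let $Y_r\subset Y\oplus0$ be isotropic of dimension $r$, with stabilizer $P_r$ in $U(Y^\square)$. Unfold the constant term along $P_r$ at a point of $U(Y)(\A)\times U(Y)(\A)$. The orbits of $P_r$ on Lagrangians $\Lambda$ are indexed by $\dim(\Lambda\cap Y_r)$. By the support condition, only the open orbit contributes. On that orbit $\GL(Y_r)$ acts on the section by a character of modulus $|\det|^{-\re s-N/2}$, and on the unipotent integration by $|\det|^{N}$. So the constant term transforms under $\GL(Y_r)$ by a character of modulus $|\det|^{N/2-\re s}$. This persists under meromorphic continuation.

Let $g_1$ be in a Siegel set, with coordinates $y_i$. Fix a small $\epsilon>0$, and let $r$ be the last index with $y_r-y_{r+1}\ge\epsilon y_1$. Then $y_{r+1}\le N\epsilon y_1$. By \eqref{ct} for $P_r$ and moderate growth,
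\[
\mathcal E(g_1,g_2;s)\ll1+\exp\Bigl((\tfrac N2-\re s)\sum_{i\le r}y_i+C\epsilon y_1\Bigr).
\]
This holds locally uniformly in $s$, once poles are cleared. Square the second term and multiply by the density of the measure. The result is at most $\exp(\int l(l-2\re s)\,dt+C'\epsilon y_1)$. Since $l\le\frac{N-1}2<2\re s$, it is integrable for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flip}]
By Lemma \ref{L2}, the $K$-finite part of $\Theta^{a,b}_{X,Y}$ is a sum of irreducible representations. Let $\Omega$ be one of them, and let $0\ne\varphi\in\Omega$ be factorizable. Put $s_0=\frac n2>\frac{N-1}4$. For $f_s$ as in Lemma \ref{eis} and $\re s\gg0$, only the main orbit occurs in the unfolding, so
\begin{equation}\label{dbl}
\int_{[U(Y)]}\mathcal E(g_1,g_2;s)\ol{\varphi(g_1)}\,dg_1=\frac{L^S(s+\frac12,\ol\Omega\otimes\alpha)}{d^S(s)}\int_{U(Y)(F_S)}f_s(g,1)\ol{\varphi(g_2g)}\,dg .
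\end{equation}
Here $d^S(s)$ is a product of abelian $L$-functions, finite and non-zero for $s>0$. The sections at $S$ can be chosen so that the last integral does not vanish at $s_0$, as a function of $g_2$. At finite places one may use sections of small support in the main orbit \cite{KR,LR}.

At $s_0$, the numerator is $\zeta_E^S(1)\cdots\zeta_E^S(n)$ times values of $L^S(s,a^{-1})$ at points $s>1$. So it has a pole. The Eisenstein series has at most a simple pole at $s_0$ \cite{Tan}. Hence the residue of \eqref{dbl} is $\ol{\varphi_1(g_2)}$ for some $0\ne\varphi_1\in\Omega$.

By the regularized Siegel--Weil formula \cite{Ich,GQT,Ya}, the residue of the Eisenstein series at $s_0=\frac{N-n'}2$ is a finite sum of regularized theta integrals from spaces $X'$ of dimension $n'$. Write $\theta'$ for the theta series of $\omega_{X',Y}^{a^{-1},\alpha}$. Restricting as in \cite{HKS}, we get
\[
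\Res_{s=s_0}\mathcal E(g_1,g_2;s)=\sum_{X'}\int_{[U(X')]}\sum_i\theta'(h,g_1;\phi_i)\,\ol{\theta'(h,g_2;\phi_i')}\,dh ,
\]
where the finite inner sum is rapidly decreasing in $h$.

Choose a place as in Lemma \ref{loc} at which all data are unramified, and take $z$ for $X'$ there. By (T1), $z$ acts on the $\phi_i'$ as a Hecke operator of $U(Y)$, and this operator fixes $\varphi_1$. Apply it in the variable $g_2$. Each $\theta'(h,g_2;z\phi_i')$ is rapidly decreasing in $h$. Moreover $\theta'(h,\cdot\,;\phi_i)$ is square-integrable, with norm $\ll\|h\|^C$. This follows from Lemma \ref{est}, because $n'l-l(N-l)=-l(n-l)$. So Fubini's theorem applies, and
\[
\ol{\varphi_1(g_2)}=\sum_{X',i}\int_{[U(X')]}\langle\theta'(h,\cdot\,;\phi_i),\varphi\rangle\,\ol{\theta'(h,g_2;z\phi_i')}\,dh .
\]
The inner product is independent of $h$, by Lemma \ref{loc}(iii), (T1) and Remark \ref{const}. Thus $\varphi_1$, and with it $\Omega$, lies in $\sum_{X'}\Theta^{a^{-1},\alpha}_{X',Y}$.

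The same identity shows that $\langle\varphi,\theta'(1,\cdot\,;\phi')\rangle\ne0$ for some $X'$ and $\phi'$. Writing $\varphi=\Theta(\cdot;\phi)$, we obtain
\[
\int_{[U(Y)]}\int_{[U(X)]}\theta(h,g;z\phi)\,\ol{\theta'(1,g;\phi')}\,dh\,dg\ne0 .
\]
By Lemma \ref{est}, the exponent for this double integral is the integral of
\[
(k-l)(\tfrac N2-l)-k(n-k)-M(k-l)_+\ \le\ -\tfrac12|k-l|-k .
\]
So it converges absolutely, and the integral over $g$ is non-zero for some $h$. The integrand is a theta series of $\omega^{a,a}_{X\oplus(-X'),Y}$. Lemma \ref{eq} now gives $L(\frac12,a)\ne0$.
\end{proof}

\section{\textbf{Reduction of the Fourier--Jacobi periods}}\label{s:red}
We return to the biquadratic extension $L/F$. Extend $\eta$ to a Hecke character of $F(j)$, and let $\kappa$ be its composite with the norm from $L$. Then $\kappa|_K=\eta_{L/K}$ and $\kappa|_E=1$. Twisting by $\kappa$ therefore changes the sign of a parameter. It commutes with $\dagger$ and does not change the Asai $L$-function of $L/E$.

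\begin{thm}\label{red}
Let $\pi$ be an irreducible cuspidal representation of $U(V_K)$ with an arbitrary $A$-parameter $\Psi$, and suppose that $\FJ\ne0$ on $\pi$. Let $d$ be the largest of the $d_i$. Assume that $d\ge2$ and that $\Psi$ has a block $\chi[d]$ with $\chi$ a character. Then:
\begin{enumerate}
\item $\Psi=\chi[d]\boxplus\chi^\dagger[d-1]\boxplus\Psi_0$ for some $\Psi_0$;
\item for some skew-hermitian space $V'$ over $E$, the group $U(V'_K)$ has an irreducible cuspidal representation with parameter $\Psi_0\otimes\kappa$ on which $\FJ\ne0$;
\item $L(\frac12,\chi|_E\mu^{-1})\ne0$;
\item $L(\frac12,\chi_1\chi^\sigma\mu_L^{-1})\ne0$ for every other block $\chi_1[d]$ of $\Psi$ with $\chi_1$ a character.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m=n-d$ and $b=\mu^n$. By (A1), $\chi|_K=\eta_{L/K}^m$. At $s=\frac{d+1}2$, every factor of $L^S(s,\pi\otimes\chi^{-1})$ is evaluated at a point $\ge1$. So none of them vanishes, and one has a pole. By (T3), $\pi$ has a non-zero lift $\pi_W$ through $\omega^{\chi,b_L}_{V_K,W}$, for some hermitian space $W$ over $L$ of dimension $m$.

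The exponents of the Satake parameters of $\Psi$ are less than $\frac d2$. By (T1), $\pi$ does not occur earlier in the tower. By (T2), $\pi_W$ is cuspidal and lifts back to $\pi$. Its parameter $\Psi_W$ satisfies
\begin{equation}\label{p1}
\Psi=\Psi_W\,b_L^{-1}\chi\ \boxplus\ \chi[d].
\end{equation}

Let $Y=\Res_{L/E}W\oplus E$, with the trace form on the first summand and the norm form on the second. It is hermitian over $E$, of dimension $N=2m+1<2n$. Put $a=\chi|_E\mu^{-1}$. The restriction of $\omega^{a,b}_{V,Y}$ to $U(V)\times U(W)$ is $\omega^{\chi,b_L}_{V_K,W}\otimes\nu$. By Lemma \ref{see}, the non-vanishing of $\FJ$ on $\pi$ means that
\begin{equation}\label{mid}
\int_{[U(W)]}\Theta(g)\,\ol{\varphi_W(g)}\,dg\ne0
\end{equation}
for some $\varphi_W\in\pi_W$ and some $K$-finite $\Theta\in\Theta^{a,b}_{V,Y}$. Proposition \ref{flip} gives (iii). It also shows that \eqref{mid} holds for some $\Theta\in\Theta^{a^{-1},b/a}_{V',Y}$, where $\dim V'=N-n=m-(d-1)$.

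We have $(\chi^\dagger\kappa)|_K=\eta_{L/K}^m$ and $(\chi^\dagger\kappa)|_E\,\mu^{-1}=a^{-1}$. So the restriction of $\omega^{a^{-1},b/a}_{V',Y}$ to $U(V')\times U(W)$ is $\omega^{\chi^\dagger\kappa,\beta}_{V'_K,W}\otimes\nu$, where
\[
\beta=(b/a)_L=b_L\chi^\dagger\chi^{-1}.
\]
Let $\pi'$ be the lift of $\pi_W$ through $\omega^{\chi^\dagger\kappa,\beta}_{V'_K,W}$. An earlier occurrence in this tower would put the exponent $\frac d2$ into the Satake parameters of $\pi_W$. Hence $\pi'$ is cuspidal. Lemma \ref{see} and \eqref{mid} show that $\FJ\ne0$ on $\pi'$, and in particular $\pi'\ne0$. By (T1), its parameter $\Psi'$ satisfies $\Psi_W=\Psi'(\chi^\dagger\kappa)^{-1}\beta\boxplus\beta[d-1]$. With \eqref{p1} this gives
\[
\Psi=\Psi'\kappa^{-1}\boxplus\chi^\dagger[d-1]\boxplus\chi[d],
\]
which proves (i) and (ii).

For (iv), note that $\Psi_W$ contains the block $\beta_1[d]$ with $\beta_1=b_L\chi_1\chi^{-1}$. By the argument at the start of the proof, $\pi_W$ is the lift of a cuspidal representation of some $U(X_1)$ with $\dim X_1=m-d$, the splitting character for $U(W)$ being $\beta_1$. It is also the lift of $\pi'$, with splitting character $\beta$. Write a non-zero Petersson product on $\pi_W$ with one vector of each kind, and apply Lemma \ref{see} over $L/K$ with $X=W$. We find that the regularized lift of the trivial representation of $U(W)$ to $U(X_1\oplus(-V'_K))$, with splitting character $\beta_1/\beta$, is non-zero. The latter space has odd dimension $2m-2d+1<2m$. Proposition \ref{flip} gives $L(\frac12,\beta_1/\beta)\ne0$, and $\beta_1/\beta=\chi_1\chi^\sigma\mu_L^{-1}$.
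\end{proof}

\section{\textbf{Comparison of two relative trace formulas}}\label{s:orb}
Write the form on $V$ as $\delta(\cdot,\cdot)$ with $(\cdot,\cdot)$ hermitian. Let $\rho$ be the Heisenberg representation on $\nu$, so that $\rho(\xi)\rho(\xi')=\psi(\frac12\Tr\,\delta(\xi,\xi'))\rho(\xi+\xi')$. We treat two settings at once.

\begin{itemize}
\item \textbf{Unitary setting.} Put $G=\Res_{K/F}U(V_K)$, $H_0=H_1=H_2=U(V)$, $\cV=V$ and $y(g)=g\sigma(g)^{-1}$. Let $\cY=\{y\in G:\sigma y=y^{-1}\}$. The map $\phi_1\otimes\ol\phi_2\mapsto\langle\rho(\cdot)\phi_1,\phi_2\rangle$ identifies $\nu\,\widehat\otimes\,\ol\nu$ with $\cS(\cV)$. So $H_1\times H_2$ acts on $\cS(\cV)$.
\item \textbf{Linear setting.} Let $G,H_1,H_2,H_0$ be $\GL_n$ over $L,E,K,F$. Put $\cV=F^n\times F_n$ (columns and rows), and $y(g)=x\sigma(x)^{-1}$ with $x=gc(g)^{-1}$. Let $\cY=\{y\in G:\sigma y=cy=y^{-1}\}$. The group $H_1$ acts on $\cS(E_n)$ by $(h\Phi)(x)=\mu^{-1}(\det h)|\det h|^{1/2}\Phi(xh)$, and $H_2$ acts by the character $\eta_{L/K}^{n+1}\circ\det$. We identify $\cS(E_n)$ with $\cS(\cV)$ by
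\[
\Phi^\natural(\xi_1,\xi_2)=\int_{F_n}\Phi(x+\delta\xi_2)\,\psi(-\tfrac12x\xi_1)\,dx .
\]
\end{itemize}
These definitions are both local and adelic. The diagonal $H_0$ acts on $\cS(\cV)$ through its action on $\cV$, twisted by $\eta\circ\det$ in the linear setting. By Poisson summation, the sum over $\cV(F)$ is $\theta(\phi_1)\ol{\theta(\phi_2)}$ (with $\theta$ suitably scaled), respectively $\sum_{x\in E_n}\Phi(x)$. It is thus invariant under $(H_1\times H_2)(F)$. Local measures give volume $1$ to hyperspecial subgroups.

A test function is an element $\f\in\cS(G\times\cV)$, viewed as a function $G\to\cS(\cV)$. Put $\f[h_1,g,h_2]=(h_1,h_2)\cdot\f(h_1^{-1}gh_2)$ and
\[
J(\f)=\int_{[H_1]}\int_{[H_2]}\sum_{g\in G(F)}\sum_{\xi\in\cV(F)}\f[h_1,g,h_2](\xi)\,dh_2\,dh_1 .
\]
We write $\f^V$ in the unitary setting and $\f'$ in the linear one.

\subsection{Representatives}
We have $y(h_1^{-1}gh_2)=h_1^{-1}y(g)h_1$. Let $\mathfrak c$ be the affine $F$-variety of monic polynomials $P\in F(j)[t]$ of degree $n$ with $cP(t)=t^nP(1/t)/P(0)$. The characteristic polynomial of $y(g)$ lies in $\mathfrak c$. Let $G_P$ and $\cY_P$ be the fibres over $P$.

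Let $\sigma$ and $c$ act on $L[t]/(P)$ through the coefficients and by $t\mapsto t^{-1}$. Let $B=B_P$ be the $F$-algebra of invariants. Put
\[
N_P=\{\gamma\in(L[t]/(P))^\times:\ \gamma\cdot c\sigma(\gamma)=t\cdot c(\gamma)\sigma(\gamma)\}.
\]
For $\gamma\in N_P$, the element $u=\gamma/c(\gamma)$ satisfies $u\,c(u)=1$ and $u=t\,\sigma(u)$. For $y\in\cY_P$, put $\gamma_y=u(y)$ in the unitary setting and $\gamma_y=\gamma(y)$ in the linear one. Then $\gamma_y\in G$ and $y(\gamma_y)=y$.

\begin{lem}\label{NP}
Let $T=(B\otimes E)^\times/B^\times$.
\begin{enumerate}
\item Over $F$, $F_v$ or $\A$, the group $(B\otimes E)^\times\times(B\otimes K)^\times$ is transitive on the points of $N_P$. Points exist at places split in $E$, and they exist over $F$ if they exist at every place.
\item If $v$ is unramified in $L$ and $P$ is integral, then $N_P$ has an integral point.
\item If $P\in\mathfrak c(F)$ and $\Sigma$ contains almost all places split in $E$, then $T(F)T(\A_\Sigma)$ is dense in $T(\A)$.
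\item Let $\gamma$ be a point of $N_P$ over $F$ or $F_v$. Over that field, $(h_1,y,h_2)\mapsto h_1^{-1}\gamma_yh_2$ maps $H_1\times\cY_P\times H_2$ onto $G_P$, and its fibres are the $H_0$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Hilbert's Theorem 90, $\gamma\mapsto u$ identifies $N_P/(B\otimes K)^\times$ with a $T$-torsor. The group $H^1(T)=B^\times/N(B\otimes E)^\times$ vanishes at split places, and Hasse's norm theorem applies to it.

(ii) In $\mathcal O_L[t]/(P)$, write $t=z/c(z)$ with $z$ a unit fixed by $c\sigma$. Norms from unramified extensions are surjective on units, so $z=\gamma\cdot c\sigma(\gamma)$.

(iii) The group $T$ is the product of a vector group and a torus. For the vector group, use strong approximation. For the torus we may assume that $B$ is a field. A character of $[T]$ trivial on $T(\A_\Sigma)$ gives a Hecke character of $B\otimes E$ trivial at almost all primes of degree one over $F$. So it is trivial.

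(iv) Let $g\in G_P$ and $y=y(g)$. In the unitary setting, $\gamma_y^{-1}g$ is fixed by $\sigma$. In the linear setting, we have $\sigma(x)=y^{-1}x$ and $xc(y)x^{-1}=y^{-1}$. Hence $x_0=u(y)^{-1}x$ is fixed by $\sigma$ and satisfies $x_0c(x_0)=1$. Write $x_0=hc(h)^{-1}$ with $h\in H_1$, and replace $g$ by $h^{-1}g$. Now $x=u(y)$, so $y\in\cY_P$ and $\gamma_y^{-1}g$ is fixed by $c$.

Finally, if $h_1^{-1}\gamma_yh_2=\gamma_{y'}$, then $y'=h_1^{-1}yh_1$. So $\gamma_{y'}=h_1^{-1}\gamma_yh_1$ and $h_1=h_2\in H_0$.
\end{proof}

A pair $(y,\xi)\in\cY_P\times\cV$ defines a linear form $\lambda$ on $B$, namely $\beta\mapsto(\beta(y)\xi,\xi)$ or $\beta\mapsto\xi_2\beta(y)\xi_1$. We call the pair \emph{regular} if $\Delta=\det(\lambda(t^{i+k}))_{0\le i,k<n}\ne0$. The group $H_0$ acts freely on regular pairs. The regular orbits of the linear setting are classified by $(P,\lambda)$, and so are those of all unitary settings taken together. We say that orbits with the same $(P,\lambda)$ \emph{correspond}. For a regular pair over $F_v$, put
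\[
O(\gamma,y,\xi;\f)=\varepsilon\cdot\int_{H_1\times H_2}\f[h_1,\gamma_y,h_2](\xi)\,dh_1\,dh_2 .
\]
Here $\varepsilon=1$ in the unitary setting. In the linear setting, with $z=(\gamma\cdot c\sigma\gamma)(y)$ and $\bar z=c(z)$,
\[
\varepsilon=\eta\bigl(j^{-n(n-1)/2}\det(\bar z^{n-1}\xi_1,\ z\bar z^{n-2}\xi_1,\ \dots,\ z^{n-1}\xi_1)\bigr).
\]
The argument of $\eta$ lies in $F_v^\times$, since $c$ reverses the columns. Multiplying $\gamma$ by an element of $(B\otimes E)^\times$ does not change $\varepsilon$. Multiplying it by $k\in(B\otimes K)^\times$ changes $\varepsilon$ by $\eta_{L/K}(\det k(y))^{n-1}$, so it does not change $O$.

\subsection{Matching}
We say that $\f'_v$ and the family $(\f_v^V)_{V_v}$ \emph{agree at} $\gamma\in N_P(F_v)$ if their integrals $O(\gamma,\cdot)$ are equal on corresponding orbits over $P$. They \emph{match} if they agree at some $\gamma$, for every $P$ over which one of them is non-zero.

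We use the Jacquet--Rallis orbital integrals on $\mathfrak{gl}_n\times F^n\times F_n$ and on $\mathrm{Herm}(V)\times V$. The former are taken against $\eta\circ\det$ and multiplied by $\eta(\det(\xi_1,Z\xi_1,\dots,Z^{n-1}\xi_1))$ at $(Z,\xi)$. At unramified inert places, the characteristic functions of the integral points have equal orbital integrals, with $0$ taken on the space having no self-dual lattice \cite{Yun,BP1}. Every family of unitary Schwartz functions has a transfer at a finite place \cite{Zh}, and a dense set of families has one at a real place \cite{Xue}.

\begin{lem}\label{match}
\begin{enumerate}
\item Let $v$ split in $E$, so that the linear group $G$ is the square of the unitary one. Then $f_1*f_2^*\otimes\phi_1\otimes\ol\phi_2$ and $(f_1\otimes\ol f_2)\otimes(\phi_1\otimes\ol\phi_2)$ agree at every $\gamma$. Here $f^*(g)=\ol{f(g^{-1})}$.
\item At almost all places, the characteristic functions of the integral points agree at every integral $\gamma$. In particular they match.
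\item Let $v$ be non-split in $E$. There are neighbourhoods $G^\flat$ of $1$ in the unitary groups with the following property. Every family $(\f^V_v)$ compactly supported in $G^\flat$ has a match if $v$ is finite, and is a limit of families with a match if $v$ is real. All these functions can be taken supported over a compact subset of $\mathfrak c(F_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Here $\nu_v=\cS(F_{v,n})$, with $(\nu(h)\phi)(x)=\mu_w^{-1}(\det h)|\det h|^{1/2}\phi(xh)$ and
\[
(\rho(\xi_1,\xi_2)\phi)(x)=\psi(-\delta_w(x+\tfrac12\xi_2)\xi_1)\,\phi(x+\xi_2).
\]
So the linear $H_1$ acts by $\nu\boxtimes\ol\nu$, and $(\phi_1\otimes\ol\phi_2)^\natural(\xi_1,\xi_2)=\langle\rho(\xi_1/2\delta_w,2\delta_w\xi_2)\phi_1,\phi_2\rangle$. The two vectors define the same $\lambda$. The integral over the linear $H_2$ produces $f_1*f_2^*$, and $\varepsilon=1$.

(ii) By (i) we may assume that $v$ is inert in $E$. Suppose that $h_1^{-1}\gamma_yh_2$ is integral. Then so are $h_1^{-1}yh_1$, its polynomial $h_1^{-1}\gamma_yh_1$, and $h_1^{-1}h_2$. It follows that $(h_1,h_2)\in H_0\cdot(H_1\times H_2)(\mathcal O_v)$. In the linear setting, this is because the lattice $h_1\mathcal O_L^n=h_2\mathcal O_L^n$ is Galois stable. So $O$ becomes the $H_0$-orbital integral of the characteristic function of the integral pairs $(y,\xi)$.

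If the residue field has more than $n+1$ elements, there is a norm one unit $y_0\in F_v(j)$ such that $P(-y_0)$ is a unit. The substitution $y=y_0(1+jZ)(1-jZ)^{-1}$ preserves integrality. It turns $\varepsilon$ into the Jacquet--Rallis factor, because the two determinants differ by a unit. Now apply the fundamental lemma. Matching follows from Lemma \ref{NP}(ii).

(iii) Let $\mathfrak U$ be the set of $Z$ in $\mathrm{Herm}(V)$, or in $\mathfrak{gl}_n(F_v)$, all of whose eigenvalues are sufficiently small. Put $y=(1+jZ)^2(1-jZ)^{-2}$. Then $Z$ is a convergent power series in $y-1$. So $1+jZ=\gamma(y)$, for a $\gamma\in N_P$ that depends only on $P$. By Lemma \ref{NP}(iv) and its proof, $(h_1,Z,h_2)\mapsto h_1^{-1}\gamma_yh_2$ is a principal $H_0$-bundle over an open set $G^\flat\ni1$.

For $\Xi\in\cS(H_1\times\mathfrak U\times H_2\times\cV)$, let $\f_\Xi$ be its integral along the fibres, and put
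\[
\Phi_\Xi(Z,\cdot)=\int(h_1,h_2)\cdot\Xi(h_1,Z,h_2)\,dh_1\,dh_2 .
\]
Both maps are continuous. The first reaches every function with compact support in $G^\flat$. The second has the continuous section $\Phi\mapsto e(h_1,h_2)\,(h_1,h_2)^{-1}\Phi$, where $e$ is a bump function of integral $1$. By Fubini's theorem, $O(\gamma,y,\xi;\f_\Xi)$ is the Jacquet--Rallis integral of $\Phi_\Xi$ at $(Z,\xi)$, up to a sign which is constant for small $\mathfrak U$. Now apply transfer, and cut off by a smooth function of the characteristic polynomial.
\end{proof}

\subsection{The global identity}
For $P\in\mathfrak c(F)$ and $\gamma\in N_P(\A)$, put
\[
A(\gamma;\f)=\sum_{(y,\xi)}\prod_vO(\gamma_v,y,\xi;\f_v),
\]
where the sum runs over the regular rational orbits over $P$.

\begin{lem}\label{conv}
This sum of integrals converges absolutely, and $A(\gamma;\f)$ is continuous in $\gamma$.
\end{lem}

\begin{proof}
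Let $\gamma$ stay in a compact set, and put $g=h_1^{-1}\gamma_yh_2$. Then $h_1^{-1}h_2=\gamma_{y(g)}^{-1}g$ has height $\ll\|g\|^C$. So $(h_1,h_2)=(h_0k_1,h_0k_2)$ with $h_0\in H_0(\A)$ and $\|k_i\|\ll\|g\|^C$. In the linear setting this uses that $h_1\mapsto h_1^{-1}c(h_1)$ has Zariski-local sections. The action on $\cS(\cV)$ has moderate growth. Hence the integrand is $\ll(\|k_1\|\|k_2\|\|h_0^{-1}x\|)^{-M}$, where $x=(y,\xi)$.

It remains to bound $\int_{[H_0]}\sum_x\|h_0^{-1}x\|^{-M}dh_0$, the sum being over regular rational pairs. Let $D(x)=(\xi,y\xi,\dots,y^{n-1}\xi)\in\GL_n(L)$, with $\xi_1$ in place of $\xi$ in the linear setting. Then $\Delta(x)D(x)^{-1}$ is polynomial in $x$. The number $\Delta(x)=\Delta(h_0^{-1}x)$ is rational, so it has the same height as its inverse. Therefore $\|h_0^{-1}D(x)\|\ll\|h_0^{-1}x\|^C$, and the height of $h_0$ in $[H_0]$ is $\ll\|h_0^{-1}x\|^C$. So the sum over $x$ is rapidly decreasing on $[H_0]$. Continuity follows by dominated convergence.
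\end{proof}

Call $\f_v$ \emph{regular at} $\gamma$ if $\f_v[h_1,\gamma_y,h_2](\xi)=0$ for all $h_1,h_2$ and all non-regular $(y,\xi)$.

\begin{prop}\label{id}
Suppose that $\f'$ and $(\f^V)$ are supported over a compact subset of $\mathfrak c(\A)$, match at every place, and agree at every $\gamma$ at the places split in $E$. Suppose also that there is a split place $v_0$ at which, for each $P$, they are regular on a common non-empty open subset of $N_P(F_{v_0})$. Then $J(\f')=\sum_VJ(\f^V)$.
\end{prop}

\begin{proof}
Only finitely many $P$ contribute, and we fix one. By matching and Lemma \ref{NP}(i), $N_P(F)\ne\emptyset$. Let $\mathcal N\subset N_P(\A)$ be the open set defined by the condition at $v_0$. We may take it stable under $(B\otimes K)^\times(\A)$. By Lemma \ref{NP}(iii), it contains a rational point $\gamma^1$. By Lemma \ref{NP}(iv), Lemma \ref{conv} and the product formula for $\varepsilon$, the contribution of $P$ to $J(\f)$ is $A(\gamma^1;\f)$.

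Put $D(\gamma)=A(\gamma;\f')-\sum_VA(\gamma;\f^V)$. This is a continuous function, invariant under $(B\otimes K)^\times(\A)$. For $\gamma\in\mathcal N$, we may restore the non-regular $\xi$ and write
\[
A(\gamma;\f)=\varepsilon(\gamma)\sum_y\int_{H_{0,y}(F)\bs(H_1\times H_2)(\A)}\sum_{\xi\in\cV(F)}\f[h_1,\gamma_y,h_2](\xi)\,dh_1\,dh_2 .
\]
Here $y$ runs over rational conjugacy classes, $H_{0,y}$ is the centralizer, and $\varepsilon(\gamma)=\prod_v\varepsilon_v$ depends only on $\gamma$. Multiplying $\gamma$ by $e\in(B\otimes E)^\times(F)$ multiplies $\gamma_y$ on the left by an element of $H_1(F)$ that commutes with $H_{0,y}$. The sum over $\cV(F)$ is $H_1(F)$-invariant. Hence $D(e\gamma)=D(\gamma)$ whenever $\gamma,e\gamma\in\mathcal N$.

Choose $\gamma^0\in\mathcal N$ at whose components the test functions agree. Let $\Sigma$ be the set of split places other than $v_0$. Then $D$ vanishes on $(B\otimes E)^\times(\A_\Sigma)\gamma^0$. So it vanishes on all rational translates of this set that lie in $\mathcal N$. By Lemma \ref{NP}(iii) and continuity, $D(\gamma^1)=0$.
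\end{proof}

\section{\textbf{Two auxiliary places}}\label{s:aux}
Let $v$ be a finite place completely split in $L$. In the local statements of this section, $H=\GL_n(F_v)$ and $G=H\times H$. We fix an irreducible generic unitary representation $\pi_v=\pi_1\boxtimes\pi_2$ of $G$ whose supercuspidal support has exponents in $(-\frac14,\frac14)$. The space $\mathrm{Hom}_H(\pi_v\otimes\nu_v,\mathbb C)$ has dimension at most one \cite{Sun}. It contains the two Rankin--Selberg integrals \cite{JPSS}
\[
\ell=\int_{N\bs H}W_1(h)W_2(h)\,(\nu(h)\phi)(e_n)\,dh,\qquad
\ell^\vee=\int_{N\bs H}W_1(h)W_2(h)\,\widehat{\nu(h)\phi}(e_1)\,dh .
\]
Here $N$ is the upper unipotent group, $e_n$ is a row and $e_1$ is a column. Both converge by the bound on the exponents, and both are non-zero.

Let $\mathcal M=\cS(G)\otimes\nu_v$, with $H$ acting by left translation and by $\nu_v$. For $\cU=\sum_if_i\otimes\phi_i\in\mathcal M$, put $\ell_\cU(W)=\sum_i\ell(\pi_v(f_i)W,\phi_i)$. By Lemma \ref{match}(i), a pair $(\cU,\cU')$ defines a unitary and a linear test function which agree at every $\gamma$. Put
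\[
c_v(\cU,\cU')=\sum_W\ell_\cU(W)\ol{\ell_{\cU'}(W)},
\]
where $W$ runs over an orthonormal basis of $\pi_v$.

For a subspace $Y\subset F_v^n$, let $N_Y$ be the unipotent radical of its stabilizer in $G$, and let $Y^\perp\subset F_{v,n}$ be its annihilator. Call $\cU$ \emph{cuspidal} if it has zero image in the coinvariants of $N_Y\times\rho(Y)$ for all $Y\ne0$, and in those of $N_Y\times\rho(Y^\perp)$ for all $Y\ne F_v^n$.

\begin{lem}\label{cusp}
There is a cuspidal $\cU$ with $c_v(\cU,\cU)>0$.
\end{lem}

\begin{proof}
For $z\in\fz(H)\otimes\fz(G)$ we have $\ell_{z\cU}=z(\mathbf 1,\pi_v)\ell_\cU$. There are finitely many $H$-orbits of conditions. So it suffices to find, for each of them, a $z$ with $z(\mathbf1,\pi_v)\ne0$ such that $z\mathcal M$ satisfies it.

Let $\dim Y=r>0$. Let $Q$ be the stabilizer of $Y$ in $H$, and let $M_H\subset M_G$ be Levi factors of the stabilizers. The coinvariants of $N_Y\times\rho(Y)$ are $\mathcal M_Y=\cS(G)_{N_Y}\otimes\cS(Y^\perp)$. We have to kill the image of $\mathcal M$ in the normalized induction $\mathrm{Ind}_Q^H(\mathcal M_Y\otimes\delta_Q^{-1/2})$. On this module, $\fz(H)\otimes\fz(G)$ acts through $\fz(M_H)\otimes\fz(M_G)$.

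For $x\in F_v^\times$, the element acting by $x$ on $Y$ and by $1$ on its complement defines $[x]_H\in\fz(M_H)$ and $[x]_G\in\fz(M_G)$. It acts on $\cS(Y^\perp)$ by $\mu_w^{-r}(x)|x|^{r/2}$. Taking the modulus characters into account, we get the relation
\[
[x]_H=\mu_w^{-r}(x)\,|x|^{\frac r2+\frac{r(n-r)}2}\,[x]_G
\]
on the module. At a point above $\mathbf 1$, the exponent of $[x]_H$ is at most $\frac{r(n-r)}2$. At a point above $\pi_v$, the exponent of $[x]_G$ is greater than $-\frac r2$. So the relation fails at every point above $(\mathbf 1,\pi_v)$. The map of Bernstein varieties is finite. Hence some $z$, supported on the component of $(\mathbf 1,\pi_v)$ and non-zero at that point, lies in the ideal of the relations.

For $\rho(Y^\perp)$, let $x$ act on the complement of $Y$ instead. The relation is the same, with $r$ replaced by $n-r$ and the exponent of $|x|$ negated.
\end{proof}

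\begin{lem}\label{decay}
Work globally in either setting, and let $\cU=\sum_if_i\otimes\phi_i$ be cuspidal. Let $f\mapsto\varphi_f$ be an equivariant map from local Schwartz functions to automorphic functions of uniform moderate growth. Let $\theta_i$ be theta series with component $\phi_i$ at $w$ and the same components elsewhere. Then $\sum_i\varphi_{f_i}\theta_i$ is rapidly decreasing on $[H_1]$, with bounds controlled by the growth bounds of the data.
\end{lem}

\begin{proof}
Let $h$ be in a Siegel set of $H_1$, with decreasing logarithmic torus coordinates $x_i$. Insert $0$ into this sequence. Some gap in it has size $T\gg\max|x_i|$.

Suppose that the gap lies above $0$, as it always does in the unitary setting. Let $Y$ be spanned by the basis vectors before the gap, and let $N_Y$ be the unipotent radical of its stabilizer in the global group $G$. All weights on $U=N_Y\times\rho(Y)$ are at least $T$. If the gap lies below $0$, the same holds for $U=N_Y\times\rho(Y^\perp)$. In both cases $U(F_v)$ contains one of the groups in the definition of cuspidality, and $h_v\cU$ is cuspidal. So the constant term along $U$ vanishes, and \eqref{ct} applies.
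\end{proof}

The next lemma uses Howe vectors. Let $P_n\subset H$ be the stabilizer of $e_n$, and let $K_m$ be the principal congruence subgroup of level $\fp^m$. Take $\psi_0$ of conductor $\mathcal O_v$, and define characters of $K_m$ and of $N$ by the single formula $\chi_m(k)=\psi_0(\varpi^{-2m}\sum_i k_{i,i+1})$.

\begin{lem}\label{howe}
Let $m$ be large. The $(K_m,\chi_m)$-eigenspace of $\pi_1$ is a line, and the $P_n$-module that it generates has zero coinvariants under the unipotent radical of every proper standard parabolic subgroup. Moreover, there are $\cU=f_1\otimes\phi_1$ and $\cU'=f_2\otimes\phi_2$ such that:
\begin{enumerate}
\item $c_v(\cU,\cU')\ne0$;
\item for each $P$, the two test functions are regular on a common non-empty open subset of $N_P(F_v)$;
\item $f_1$ maps the first factor $\pi_1$ into this line, and $\phi_1$ is supported in $F_v^\times e_nK_m$.
\end{enumerate}
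\end{lem}

\begin{proof}
Use the Whittaker model for $(N,\chi_m)$. Take a fixed Whittaker function with value $1$ at $1$, and conjugate it by $\mathrm{diag}(\varpi^{-2m(n-1)},\dots,\varpi^{-2m},1)$. For large $m$ the result is fixed by the lower triangular part of $K_m$. Its projection $W_1$ to the eigenspace then has $W_1(1)=1$.

For any eigenvector, equivariance under the last column of $N\cap K_m$, then under the previous one, and so on, shows that its restriction to $P_n$ is supported on $N(P_n\cap K_m)$. Restriction to $P_n$ is injective \cite{BZ}, so the eigenspace is a line. It lies in the compactly induced module $\mathrm{ind}_N^{P_n}\chi_m$, whose coinvariants vanish as stated. By symmetry, the analogous support statement holds on the stabilizer of $e_1$. Define $W_2\in\pi_2$ in the same way with $\chi_m^{-1}$.

Let $f_2$ be the idempotent of $K_m\times K_m$ that projects onto $W_1\otimes W_2$. The matrix $g_0=1+\sum_iE_{i+1,i}$ normalizes $(K_m,\chi_m)$, so it scales $W_1$. Let $f_1$ be the translate of $f_2$ by $(g_0,1)$. For $x\in F_v^\times$ large, let $\phi_1$ and $\widehat\phi_2$ be the characteristic functions of $xe_nK_m$ and $xK_me_1$. By the support statements, $\ell(W_1\otimes W_2,\phi_1)$ and $\ell^\vee(W_1\otimes W_2,\phi_2)$ are non-zero. This gives (i) and (iii).

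At $w$, the element $u=\gamma/c(\gamma)$ has the form $(tu_0,u_0)$. We may assume that $P$ is integral, and we impose $u_0\in1+\fp^m\mathcal O_v[t]$. In both settings, if the integrand is non-zero then $h_1^{-1}u(y)h_2\in g_0K_m\times K_m$. This forces $h_1^{-1}yh_1\in g_0K_m$ and then $h_1^{-1}h_2\in K_m$. So the integrand is a multiple of $\langle\rho(h_1^{-1}\xi)\phi_1,\phi_2\rangle$. For large $x$, the supports of $\phi_2$ and $\widehat\phi_1$ are small. Hence the two components of $h_1^{-1}\xi$ are, up to scalars, congruent to $e_1$ and $e_n$ modulo $\fp^m$. These vectors are cyclic for $g_0$ modulo $\fp$, so $(y,\xi)$ is regular.
\end{proof}

\section{\textbf{Generic parameters}}\label{s:gen}
\begin{thm}\label{gen}
Let $\pi$ be an irreducible cuspidal representation of $U(V_K)$ whose parameter $\Pi$ is generic and satisfies {\rm(R)}. If $\FJ\ne0$ on $\pi$, then $L(\frac12,\Pi,\As\otimes\mu^{-1})\ne0$.
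\end{thm}

Let $v_0,v_1$ be the places in (R). At $v_0$ we always use the test functions of Lemma \ref{howe}. At $v_1$ we use those of $(\cU,\cU)$, with $\cU$ as in Lemma \ref{cusp}. Outside a large finite set $S$ we use the characteristic functions of the integral points.

The automorphic kernel satisfies $K_f(x,g)\ll\|x\|^{M+C}\|g\|^{-M}$, together with all its derivatives. So by Lemma \ref{decay}, the function $\sum_iK_{f_i}(h,g)\theta_i(h)$ is rapidly decreasing on $[H_1]\times[G]$. In particular, $J(\f)$ is continuous in the archimedean component $\f_\infty$.

Let $\Sigma$ be the set of completely split places outside $S$. Enumerate generators $T_i$ of the spherical Hecke algebra of $\GL_n$ over $L$ at $\Sigma$. For small $\epsilon_i>0$ put
\[
t_k=\Bigl(1-\sum_{i\le k}\epsilon_i\,(T_i-T_i(\Pi))^*(T_i-T_i(\Pi))\Bigr)^k .
\]
On unitary representations, $0\le t_k\le1$, and $t_k$ tends pointwise to the indicator function of $\Pi_\Sigma$. We use the same letter for the unitary operator given by Lemma \ref{match}(i).

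A non-generic parameter has an exponent $\ge\frac12$ at almost every place, so it cannot agree with $\Pi$ at $\Sigma$. Isobaric representations over $L$ that agree at almost all primes of degree one over $F$ are isomorphic \cite[Theorem A]{Ra}. So $\Pi$ is the only parameter that survives in the limit.

\begin{lem}\label{uni}
The limit $J_\Pi(\f^V)=\lim_kJ(\f^V*t_k)$ exists and is continuous in $\f^V_\infty$. If $\f^V=f*f^*\otimes\phi\otimes\ol\phi$ away from $v_0,v_1$, then
\[
J_\Pi(\f^V)=c_{v_0}c_{v_1}\sum_{\varphi}|\FJ^\circ(R(f)\varphi,\phi)|^2 .
\]
Here the sum of the cuspidal representations with parameter $\Pi$ is written as $\pi_{v_0}\otimes\pi_{v_1}\otimes\mathcal A^\circ$, the period on it is written as $\ell\otimes\ell\otimes\FJ^\circ$, and $\varphi$ runs over an orthonormal basis of $\mathcal A^\circ$.
\end{lem}

\begin{proof}
The factorizations exist by (A2) and local multiplicity one. Suppose that $\f^V=f_1*f_2^*\otimes\phi_1\otimes\ol\phi_2$ away from $v_1$. By the decay noted above, $J(\f^V*t)=\langle R(t)\Xi_2,\Xi_1\rangle$. Here $\Xi_i\in L^2([G])$ represents the Fourier--Jacobi period composed with $\cU\otimes f_i\otimes\phi_i$.

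The operators $R(t_k)$ converge strongly to the projection onto the Hecke eigenspace of $\Pi_\Sigma$. In a continuous family of Eisenstein series, given Satake parameters occur only on a null set. So this eigenspace is discrete, and by (A2) it is cuspidal with parameter $\Pi$. This proves the formula. By the Dixmier--Malliavin theorem, it also proves convergence for all pure tensors. The Banach--Steinhaus theorem extends convergence and continuity to the completed tensor product.
\end{proof}

\begin{lem}\label{lin}
If $L(\frac12,\Pi,\As\otimes\mu^{-1})=0$, then $\lim_kJ(\f'*t_k)=0$.
\end{lem}

\begin{proof}
For $f\in\cS(G(\A))$, put $\varphi_f(x)=\int_{[H_2]}K_f(x,h)\eta_{L/K}^{n+1}(\det h)\,dh$. The character can be removed by twisting with $\mu_L^{n+1}$. By the main theorem of \cite{Ch}, $\varphi_f(x)$ is then an absolutely convergent sum, over discrete representations of Levi subgroups, of integrals of
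\[
\sum_e E(x,I(\lambda,f)e,\lambda)\,\ol{\mathcal J(e,\lambda)}
\]
over subspaces of the unitary axis. Here $e$ runs over an orthonormal basis of the induced representation and $\mathcal J$ is an intertwining period.

Replacing $f$ by $f*t_k$ multiplies each term by the eigenvalue of $t_k$. By dominated convergence, $\varphi_{f*t_k}$ tends pointwise to the sum $\varphi_f^\Pi$ of the finitely many discrete terms that belong to $\Pi$. This is a smooth vector in the realization of the irreducible representation $\Pi$ by Eisenstein series or cusp forms. By the Banach--Steinhaus theorem, the $\varphi_{f*t_k}$ have uniform moderate growth, uniformly in $k$.

Let $\f'=\sum_if_i\otimes\Phi_i$ be a pure tensor away from $v_1$. By Lemma \ref{decay} and dominated convergence, $J(\f'*t_k)$ tends to $Z(\frac12)$, where
\[
Z(s)=\int_{[H_1]}\sum_i\varphi^\Pi_{f_i}(h)\sum_{x\in E_n}\Phi_i(xh)\,\mu^{-1}(\det h)|\det h|^s\,dh .
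\]
The same lemma shows that $Z(s)$ is entire. As in Lemma \ref{uni}, the limit exists for all $\f'_\infty$ and is continuous. So we may assume that the $f_i$ are $K$-finite and the $\Phi_i$ are factorizable.

Fix one term $(\varphi,\Phi)$. By Lemma \ref{howe}, $\Phi(0)=0$, and all constant terms of $\varphi$ along proper standard parabolic subgroups vanish at the points $h$ with $\Phi(e_nh)\ne0$. So Flicker's unfolding \cite{Fl} has no degenerate terms, as for a cusp form.

We check that its intermediate integrals converge. Apart from compact integrations and a Tate integral over the centre, they run over $\mathrm{diag}(g,1)$ with $g\in[\Res_{E/F}\GL_m]$ and $m<n$. Let $g$ have Siegel coordinates $x_1\ge\dots\ge x_m$, and put $x_{m+1}=0$. If $x_1>0$, then $x_r-\max(x_{r+1},0)\ge x_1/n$ for some $r\le m$. So \eqref{ct} bounds $\varphi$ by $e^{-M\max(x_1,0)}\|g\|^C$. This is integrable against $|\det g|^s$ for $\re s\gg0$.

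Thus for $\re s\gg0$, the function $Z(s)$ is a finite sum of integrals
\[
\int_{N(\A_E)\bs\GL_n(\A_E)}W(h)\Phi(e_nh)\,\mu^{-1}(\det h)|\det h|^s\,dh ,
\]
where $W$ is a factorizable Whittaker function of $\Pi$. Each of them is $L(s,\Pi,\As\otimes\mu^{-1})$ times an entire function, by \cite{Fl,JPSS,Ja} and \cite[Theorem 1]{BP2}. Hence $Z(\frac12)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Choose $S$ so that $\FJ$ is non-zero on vectors unramified outside $S$. At the places of $S$ other than $v_0,v_1$, take $f*f^*\otimes\phi\otimes\ol\phi$ on the given $V_v$, where $f$ is an approximate identity of small support. Take $0$ on the other local spaces. By Lemma \ref{uni}, $\sum_VJ_\Pi(\f^V)\ne0$ for suitable $\phi$.

Only finitely many $V$ have self-dual lattices outside $S$. So this inequality survives a small change of the test functions at the real places. By Lemma \ref{match}, we may therefore assume that there is an $\f'$ as in Proposition \ref{id}. Then $J(\f'*t_k)=\sum_VJ(\f^V*t_k)$ for every $k$. The limit of the right side is non-zero, and Lemma \ref{lin} finishes the proof.
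\end{proof}

\section{\textbf{Proof of the Main Theorem}}\label{s:main}
\begin{lem}\label{ratio}
Let $\Psi$ be as in \eqref{rel}, with $\Phi_d$ a sum of characters for $d\ge2$. Then
\[
\ord_{s=0}\mathcal L(s,\Psi)=\sum_{d\geq1}\ord_{s=1/2}L(s,\Phi_d,\As\otimes\mu^{-1}).
\]
\end{lem}

\begin{proof}
Write $\Psi$ as a sum of pairs $\tau[d]\boxplus\tau^\dagger[d-1]$. Each $L$-function $Z$ involved has the same order at $\frac12+x$ and at $\frac12-x$. So we may record a factor $Z(s+\frac12+x)$ by $\cos2x\vartheta$. Then $[d]$ is recorded by $\sin d\vartheta/\sin\vartheta$.

For two different pairs, given by $(\tau,d)$ and $(\tau_1,e)$, put $S_1=[d][e]+[d-1][e-1]$ and $S_2=[d][e-1]+[d-1][e]$. In $\mathcal L$, the functions $L(s,\tau\times\tau_1^{\dagger\vee})$ and $L(s,\tau\times\tau_1^\vee)$ are recorded by
\[
S_1-S_2\cos\vartheta=\cos(d-e)\vartheta\qquad\text{and}\qquad S_2-S_1\cos\vartheta=-\cos(d+e-1)\vartheta .
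\]
They have no zeros in $s\ge1$. A pole at $s=1$ could contribute only if $\Psi$ had a repeated block. So the only contribution is $\ord_{s=1/2}L(s,\tau\times\tau_1^\sigma\otimes\mu_L^{-1})$, and it arises when $d=e$.

A single pair with $d=1$ contributes $\ord_{s=1/2}L(s,\tau,\As\otimes\mu^{-1})$. For a single pair with $d\ge2$, put $a=\tau|_E\mu^{-1}$. The value $L(\frac12,a)$ occurs $d$ times in the numerator and $d-1$ times in the denominator. The value $L(\frac12,a\eta_{L/E})$ occurs $d-1$ times in both. The zeta functions give a pole of order $2(d-1)$ in both. So this pair contributes $\ord_{s=1/2}L(s,a)$. It remains to use the factorization
\begin{equation}\label{fac}
L(s,\boxplus_i\tau_i,\As\otimes\mu^{-1})=\prod_iL(s,\tau_i,\As\otimes\mu^{-1})\prod_{i<k}L(s,\tau_i\times\tau_k^\sigma\otimes\mu_L^{-1}).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of the Main Theorem]
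As long as the parameter is not generic, its longest blocks are built from characters, and Theorem \ref{red} applies. Each application removes a pair $\chi[d]\boxplus\chi^\dagger[d-1]$. It also twists the rest by $\kappa$, which affects neither $\dagger$, nor the $L$-functions, nor (R). Let $\Phi_d$ be the sum of the characters removed at length $d$, and let $\Phi_1$ be what remains, with the twists undone. This proves (i).

When $\chi$ is removed, the characters of $\Phi_d$ that are removed later are still present. So parts (iii) and (iv) of Theorem \ref{red} show that every factor of \eqref{fac} for $\Phi_d$ is non-zero at $\frac12$. This proves (ii).

If $\Phi_1$ is not empty, the process ends with a cuspidal representation that has a non-zero period. Its parameter is $\Phi_1$ twisted by a power of $\kappa$. Theorem \ref{gen} and Lemma \ref{ratio} give (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
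We first check (R). Let $\tau$ be unitary cuspidal on $\GL_m$ with $m\le4$. Suppose that a Satake parameter of $\tau$ has modulus $\ge q^{1/4}$, with $q$ large. At most two parameters have modulus $>1$, and at most one if $m\le3$. So the Hecke eigenvalue of $\tau$, or of $\wedge^2\tau$ when $m=4$, is $\gg q^{1/4}$. The latter representation is automorphic \cite{Kim}. By the convergence of Rankin--Selberg series \cite{JS}, such places have density zero. The completely split places have positive density, so (R) holds.

It remains to exclude $\Psi=\tau[2]$ and $\Psi=\tau[2]\boxplus\chi$, with $\tau$ on $\GL_2$. Choose an unramified completely split place above which the exponents of $\tau$ lie in $(-\frac14,\frac14)$. Write $\pi_v=\pi_1\boxtimes\pi_2$. Each $\pi_i$ is induced from two characters of $\GL_2$ and at most one character of $\GL_1$. So each constituent of a Bernstein--Zelevinsky derivative of $\pi_i$ has at least two exponents within $\frac14$ of $\frac12+\mathbb Z$, and at most one within $\frac14$ of $\mathbb Z$. An invariant form on $\pi_v\otimes\nu_v$ would give, through the mirabolic filtration \cite{BZ}, constituents of some $\pi_1^{(k)}$ and $\pi_2^{(k)}$ that are dual up to the twist $\mu_w^{-1}|\det|^{1/2}$. This twist interchanges the two kinds of exponents, which is impossible.
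\end{proof}

\end{document}
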